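# Translation lattices and growth of exchange graphs of real quivers of affine and extended affine type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Felikson and Lampe proved that the exchange graph of an affine quiver of rank 3 and denominator $d$ is finite modulo a lattice of rank $\varphi(d)/2$ or $\varphi(d)$. We show that this lattice is exactly $\mathbb Z[2\cos(2\pi/d)]$, so its rank is always $\varphi(d)/2$. We prove the same for all non-crystallographic affine quivers of higher rank. In extended affine type, a Hilbert modular group takes the place of the lattice and the growth is exponential.

## 1. Introduction

A *quiver* is a real skew-symmetric $n\times n$ matrix $B$, with an arrow $i\to j$ of weight $b_{ij}$ when $b_{ij}>0$. All quivers are connected and have rank $n\ge3$.

Following [FL], a *seed* is a quiver together with a basis $v_1,\dots,v_n$ of a quadratic space such that $(v_i,v_i)=2$ and $|(v_i,v_j)|=|b_{ij}|$ for $i\neq j$. A *positivity* declares one vector of each pair $\pm v$ positive, usually by its sign at a *reference point*. Write $s_vx=x-(x,v)v$. The mutation $\mu_k$ mutates $B$, replaces $v_k$ by $-v_k$, and applies $s_{v_k}$

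- to the $v_j$ with $b_{kj}>0$, if $v_k$ is positive;
- to the $v_j$ with $b_{kj}<0$, if $v_k$ is negative.

(The parity condition on triangles in [FL] holds automatically when all mutations of a seed are again seeds.) The vertices of the *exchange graph* are the seeds reachable by mutation, up to renumbering. In the *labelled* exchange graph the numbering is kept.

A positivity is *compatible* [FL, §§2.3–2.4] if every rank 2 subseed has the short period, as in cluster algebras. By [FL, §2.3], for an arrow $i\to j$ with $(v_i,v_j)<0$ this fails only when $v_i$ is negative and $v_j$ is positive. Hence a positivity is compatible if every seed satisfies

$$\text{for each arrow } i\to j:\quad (v_i,v_j)>0\iff v_i\text{ is negative and }v_j\text{ is positive}.\tag{$*$}$$

Indeed, $\mu_i$ then turns a pair with positive product into one with negative product.

### Known results

Call a quiver *crystallographic* if it is a rescaling of an integer skew-symmetrisable matrix. For these, the growth of the cluster exchange graph was determined in [FSTT].

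Felikson and Tumarkin [FT1, FT2] classified the non-crystallographic mutation-finite quivers. Each is realised in a positive semidefinite space. It has *finite*, *affine* or *extended affine* type according as the corank is 0, 1 or 2. The weights have the form $2\cos(k\pi/d)$, and the least such $d$ is the *denominator*.

For affine quivers of rank 3, Felikson and Lampe [FL, Theorem B] proved that a lattice $L$ of translations acts on the exchange graph with finite quotient. Its rank is $\varphi(d)/2$ for odd $d$, and "$\varphi(d)/2$ or $\varphi(d)$" for even $d$. They constructed a sublattice $R$ generated by the lengths

$$s_k=s_1\frac{\sin^2(\pi/d)}{\sin^2(k\pi/d)},\qquad k\in U=\{1\le k<d/2:\gcd(k,d)=1\},$$

and asked whether $R=L$.

The journal version of [FL] treats finite type in all ranks, but affine type only in rank 3. Recent work on real $g$-fans [AY] assumes sign-coherence, which excludes the non-crystallographic classes studied here.

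### New results

Put $K=\mathbb Q(\cos(2\pi/d))$ and let $\mathcal O=\mathbb Z[2\cos(2\pi/d)]$ be its ring of integers.

**Theorem A.** *Let $Q$ be a mutation-finite quiver of affine type and denominator $d$. Assume that $Q$ has rank 3, or is non-crystallographic of any rank. Then there is a compatible reference point at infinity, which in rank 3 is that of [FL], with the following properties.*

1. *The group $L$ of translations preserving the exchange graph acts freely, with finitely many orbits.*
2. *For a suitable unit of length ($s_1$ in rank 3), $L=\mathcal O$.*

*Hence the exchange graph is quasi-isometric to $\mathbb Z^{\varphi(d)/2}$ and has polynomial growth of degree exactly $\varphi(d)/2$.*

**Corollary B.** *In rank 3, the value $\operatorname{rk}L=\varphi(d)$ never occurs, and $R=L$ if and only if $d\le6$.*

**Theorem C.** *Let $Q$ be a non-crystallographic mutation-finite quiver of extended affine type. There is a graph $\overline X$ on which a group commensurable with $SL_2(\mathcal O)$ acts with finite stabilisers and finitely many orbits, and which is covered by the labelled exchange graph for every positivity. In particular, the exchange graph has exponential growth. For the classes E1–E3 below, there is a compatible positivity for which the covering is finite.*

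For the two remaining series, E4 and E5, we do not decide whether a compatible positivity exists.

Several ideas are borrowed. Seeds are treated as exceptional sequences, as in [ST, Se] (see also [FN]), and ordered by phase in imitation of slopes of sheaves. Twists at double arrows are used as in the integer case [KG]. Section 5 uses classical periods of Eisenstein series [St] and the bounded-denominator argument of Kubert and Lang [KL].

## 2. The quivers

Let $d\geq 3$, $w=2\cos(\pi/d)$ and $g=2\cos(2\pi/5)=2\sin18^\circ$. Each quiver below has $b_{12}=2$ and $b_{2i}=b_{i1}=w_i$ for $i\ge3$.

| row | $d$ | $(w_3,\dots,w_n)$ | further arrows |
|---|---|---|---|
| A1 | any | $(w)$ | none |
| A2 | 5 | $(w,1)$ | none |
| A3 | 5 | $(w,0)$ | $b_{34}=g$ |
| A4 | 5 | $(w,0,1)$ | $b_{34}=g$ |
| E1 | 5 | $(w,1,g)$ | none |
| E2 | 5 | $(w,0,1,0)$ | $b_{34}=b_{56}=g$ |
| E3 | even, $\ge8$ | $(w,2\sin\frac\pi d)$ | none |
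| E4 | even, $\ge8$ | $(w,0)$ | $b_{34}=2\sin\frac\pi d$ |
| E5 | odd, $\ge5$ | $(w,2\sin\frac\pi{2d})$ | $b_{34}=2\sin\frac\pi{2d}$ |

Let $V$ have basis $e_1,\dots,e_n$, with $(e_i,e_i)=2$ and $(e_i,e_j)=-b_{ij}$ for $i<j$. This is the initial seed $\Sigma_0$. The radical $N$ contains $\delta=e_1+e_2$. Write $\bar v$ for the image of $v$ in $\bar V=V/N$. The *roots* are the images of the $e_i$ under the group $W$ generated by the $s_{e_i}$.

**Lemma 1.** *The form is positive semidefinite, of corank 1 in the A rows and 2 in the E rows. The roots have finitely many images in $\bar V$. In rows A2–A4, E1 and E2, inner products of roots lie in $\{0,\pm g,\pm1,\pm w,\pm2\}$.*

*Proof.* In A1 and E3–E5, the Gram matrix is that of plane vectors whose angles are multiples of $\pi/d$. In E3–E5, the vectors $\bar e_2,\bar e_3,\bar e_4$ are the normals of a Euclidean triangle.

In A2, A3, A4, E1, E2, the Gram matrix of $e_3,\dots,e_n$ and its Galois conjugate are positive definite. Its Schur complement in the Gram matrix of $e_2,\dots,e_n$ is, respectively,

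$$g^2/2,\qquad 1-1/\sqrt5,\qquad 1/2-1/\sqrt5,\qquad 0,\qquad 0.$$

So the form and its conjugate are semidefinite. An inner product of roots is therefore an element of $\mathbb Z[g]$ with both conjugates in $[-2,2]$, which gives the list. Finally, $\bar v$ is determined by the numbers $(v,e_i)$. ∎

We quote the following facts.

* **(F1)** [FT2, Theorems A and B, Table 1.1]. The non-crystallographic mutation-finite classes of affine type are the series A1, two classes of rank 4 and one of rank 5. Those of extended affine type are the series E3–E5, one class of rank 5 and one of rank 6. All are realised by reflections, that is, iterated mutations of seeds are seeds.
* **(F2)** [FT2, Corollary 2.3]. If $b_{ij}=2$ in a mutation-finite quiver, then $b_{jl}=b_{li}\ge0$ for all $l\ne i,j$.
* **(F3)** [FT1, §6], [FL, §§3.1, 3.6]. The class A1 contains an acyclic quiver. For each $k\in U$ it contains the oriented triangle with weights $2,\ 2\cos\frac{k\pi}d,\ 2\cos\frac{k\pi}d$.

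We do not distinguish $B$ from $-B$, since this only interchanges positive and negative vectors.

Lemma 1 and Proposition 4 below show, without using (F1), that A2–A4, E1 and E2 are mutation-finite. The mutation invariant $\det B$ distinguishes A2 from A3. So by (F1) **the table contains every class in Theorems A and C**. In the notation of [FT2], rows A2 and A3 are the two classes of type $\widetilde H_3$, and A4, E1, E2 are $\widetilde H_4$, $H_3^{(1,1)}$, $H_4^{(1,1)}$.

We also need an integral structure. Put $c_3=w$ in A1, E3 and E4. Put $c_4=w_4$ in E3 and $c_4=wb_{34}$ in E4. Let all other $c_i$ equal 1. Then $c_i^2$ and $c_i(e_i,e_j)/c_j$ lie in $\mathcal O$, so $\Lambda=\bigoplus\mathcal Oc_ie_i$ is $W$-invariant. Consequently

$$c_iv_i\in\Lambda\quad\text{in every labelled seed reachable from }\Sigma_0.\tag{1}$$

## 3. A compatible positivity

This section treats rows A1–A4 and E1–E3. Define an alternating form by $\omega(e_i,e_j)=b_{ij}$. The idea is that $\omega$ is so close to a form of rank 2 that a planar picture controls the directions of all arrows.

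For each further arrow $i\to i+1$, let $J$ rotate the plane spanned by $\bar e_i,\bar e_{i+1}$ through a right angle, with $(J\bar e_i,\bar e_{i+1})>0$. Let $J=0$ on the orthogonal complement of these planes. Put

$$\omega_1(x,y)=\tan18^\circ\,(J\bar x,\bar y),\qquad \omega_0=\omega-\omega_1 .$$

Then $\omega_1(e_i,e_j)=b_{ij}$ for $i,j\ge3$.

A *special plane* is a plane $\operatorname{span}(\bar x,J\bar x)$, where $x$ is a root with $J^2\bar x=-\bar x$. In A3 and A4 there is one special plane. In E2 the image of each root lies in exactly one. In the other rows there are none.

The product of the rotations $s_{e_i}s_{e_{i+1}}$ over the further arrows acts on each special plane as a rotation of order 5. So each special plane contains a regular decagon of images of roots.

**Lemma 2.** *If $x,y$ are roots with $(x,y)\ne0$, then $|\omega_1(x,y)|\le|(x,y)|$. Equality implies that $\bar x,\bar y$ lie in a common special plane.*

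*Proof.* We may assume $J\ne0$. Then $|(x,y)|\ge g$ by Lemma 1. If $\bar x,\bar y$ lie in a special plane at angle $\theta$, then $|\cos\theta|\ge\sin18^\circ$, so $|\omega_1(x,y)|=2\tan18^\circ|\sin\theta|\le g$.

Otherwise, after possibly exchanging $x$ and $y$, some special plane $\Pi$ contains $J\bar x$ but not $\bar y$. Let $p$ be the projection of $\bar y$ to $\Pi$. A vertex of the decagon makes an angle of at most $18^\circ$ with $p$, so

$$\sqrt2\,|p|\cos18^\circ\le2\cos36^\circ<2\cos^218^\circ .$$

Hence $|\omega_1(x,y)|\le\sqrt2\,|p|\tan18^\circ<g$. ∎

Put $\rho(v)=\omega(v,\delta)$ and $h(v)=\frac12\omega_0(v,e_2)$. The form $\omega_0$ vanishes on the hyperplane $\ker\rho=\operatorname{span}(\delta,e_3,\dots,e_n)$, and $\rho(e_2)=-2$. Therefore, with $Z=-h+\mathrm i\rho$,

$$\omega_0(x,y)=\rho(x)h(y)-h(x)\rho(y)=\operatorname{Im}\big(\overline{Z(x)}Z(y)\big).$$

The *phase* of $v$ is $\psi(v)=\arg Z(v)\in(0,2\pi]$. **We call $v$ positive if $\psi(v)\le\pi$.** Vectors with $Z(v)=0$ will not occur in seeds. Equivalently, $v$ is positive if $(h+t\rho)(v)>0$ for $t\gg0$, so the reference point is at infinity on the line $h+\mathbb R\rho$. Let $X$ be the resulting exchange graph of $\Sigma_0$.

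Put $\langle x,y\rangle=\frac12\big((x,y)+\omega(x,y)\big)$. An ordered basis of roots is *exceptional* if $\langle v_i,v_j\rangle=0$ for $i<j$. We give it the quiver $b_{ij}=\omega(v_i,v_j)$, so that $b_{ij}=-(v_i,v_j)$ for $i<j$. Call $i,j$ *tied* if $b_{ij}\ne0=\omega_0(v_i,v_j)$.

**Lemma 3.** *For an exceptional basis with connected quiver:*

(a) $b_{ij}\,\omega_0(v_i,v_j)\ge0$ *for all $i,j$;*

(b) $Z(v_k)\ne0$ *for all $k$;*

(c) *each index is tied to at most one other.*

*Proof.* Lemma 2 gives (a), and shows that tied vectors have images in a common special plane.

(b) Suppose $Z(v_k)=0$. Then $k$ is tied to all its neighbours, so their images lie in the special plane $\Pi=\operatorname{span}(\bar v_k,J\bar v_k)$. A non-neighbour $j$ has $(v_k,v_j)=\omega_1(v_k,v_j)=0$, so $\bar v_j\perp\Pi$. Connectedness forces $\bar V=\Pi$. But special planes occur only when $\dim\bar V\ge3$.

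(c) Suppose $k$ is tied to $i$ and $j$, and let $Y=\operatorname{span}(v_i,v_j,v_k)$. The image of $Y$ in $\bar V$ lies in a plane, so $Y$ contains some $0\ne r\in N$. By (b), $Z(Y)$ is a line, so $\omega_0$ vanishes on $Y$. Hence $\langle r,Y\rangle=0$. This is impossible, because $\langle\,,\rangle$ has a unitriangular matrix on $Y$. ∎

Call a seed *good* if, in some order (a *good order*):

- it is an exceptional basis with its quiver;
- the phases $\psi_i=\psi(v_i)$ are non-decreasing;
- $(v_i,v_j)\le0$ whenever $i\ne j$ and $\psi_i=\psi_j$.

By Lemma 3(a), for $i<j$ in a good order,

$$\psi_j-\psi_i<\pi\ \Rightarrow\ b_{ij}\ge0,\qquad\qquad \psi_j-\psi_i>\pi\ \Rightarrow\ b_{ij}\le0.\tag{2}$$

Good seeds satisfy $(*)$. Indeed, an arrow $i\to j$ has $(v_i,v_j)>0$ exactly when $j<i$. In that case $\psi_i-\psi_j\ge\pi$ by (2), so $v_i$ is negative and $v_j$ is positive. Conversely, these signs force $j<i$.

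**Proposition 4.** *Every vertex of $X$ is a good seed. In particular, the positivity is compatible.*

*Proof.* **The initial seed.** It is exceptional, with $Z(e_1)=-1+2\mathrm i$ and $Z(e_2)=-2\mathrm i$. If $i\geq 3$ lies on no further arrow, then $Z(e_i)=w_i/2$. For a further arrow $i\to i+1$, the projection of $\bar e_2$ to its plane is $-w_i(2\bar e_i+g\bar e_{i+1})/(4-g^2)$. This gives

$$Z(e_i)=\frac{w_i(2-g^2)}{4-g^2},\qquad Z(e_{i+1})=\frac{w_ig}{4-g^2}.$$

So $e_3,\dots,e_n$ have phase $2\pi$, and $\Sigma_0$ is good.

**A mutation.** Mutate a good seed at a positive $v_k$. (The negative case follows by reversing the order and the signs of $\omega$ and $\psi$ in what follows.)

Let $I$ consist of the $j>k$ with $\psi_j<\psi_k+\pi$, together with any $j$ having $\psi_j=\psi_k+\pi$ and $b_{kj}>0$. An index of the second kind is tied to $k$. By Lemma 3(c) it is unique, and its vector is orthogonal to the other vectors of the same phase. We may therefore list it first among them, so that $I=\{k+1,\dots,l\}$.

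By (2), $b_{kj}\ge0$ for $j\in I$ and $b_{kj}\le0$ for $j\notin I$. Also $b_{ij}\ge0$ for $i<j$ in $I$. This follows from (2) unless $\psi_j-\psi_i=\pi$, and in that case $j$ is tied to $k$, so $b_{ij}=0$.

The mutated basis is

$$v_1,\dots,v_{k-1},\ v'_{k+1},\dots,v'_l,\ -v_k,\ v_{l+1},\dots,v_n,\qquad v_j'=s_{v_k}v_j=v_j+b_{kj}v_k .$$

For $i,j\in I$ we have $\langle v_j',v_k\rangle=0$ and $\langle v_i',v_j'\rangle=\langle v_i,v_j\rangle$, so this list is exceptional. Every $v_j$ with $j\ne k$ has been replaced by $v_j+\max(b_{kj},0)v_k$. Thus the matrix of $\omega$ in the new basis is $\mu_kB$, which is connected, and Lemma 3 applies to it.

**Sorting.** The new phases $\psi_j'$, $j\in I$, lie in $[\psi_k,\psi_k+\pi]$. Suppose $i<j$ in $I$ and $\psi_i'>\psi_j'$. We cannot have $\psi_i'=\psi_k+\pi$, since this forces $\psi_i=\psi_k+\pi$ and $i=l$. So $\omega_0(v_i',v_j')<0$, while $\omega(v_i',v_j')=b_{ij}\ge0$. Lemma 3(a) gives $b_{ij}=0$. Hence sorting the list by phase only interchanges orthogonal vectors, and the list remains exceptional.

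**Equal phases.** The vectors $v'_{k+1},\dots,v_l',-v_k$ have pairwise non-positive products. For $j>l$ we have $(-v_k,v_j)=b_{kj}\le0$. Pairs of unchanged vectors need no check.

There remain pairs $v_j',v_i$ of equal phase with $j\in I$, $b_{kj}>0$ and $i\notin I\cup\{k\}$. Their phase is $\psi_k$ or $\psi_k+\pi$, so $Z(v_i),Z(v_j),Z(v_k)$ are real multiples of one another. Then $j$ and $k$ are tied. By Lemma 3(c), $v_i$ is orthogonal to $v_j$ and $v_k$, and hence to $v_j'$. ∎

## 4. Translations

In this section $Q$ is an A row, so $N=\mathbb R\delta$. Vectors of $V$ are affine functions on the Euclidean space $\{\xi\in V^*:\xi(\delta)=1\}$. The translations along the line $h+\mathbb R\rho$ act by

$$\tau_t(v)=v+\tfrac t2\rho(v)\delta .$$

They preserve $(\,,)$, $\omega$ and the positivity, so they commute with mutation. Thus $L=\{t:\tau_t\Sigma_0\in X\}$ is a group acting on $X$. The action is free, since a translation permuting a basis has finite order.

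**Lemma 5.** *Two exceptional bases with the same ordered list of images in $\bar V$ differ by some $\tau_t$.*

*Proof.* Write $v_i'=v_i+\lambda_i\delta$. The Gram matrices agree, hence so do the matrices of $\omega$. This says $\lambda_j\rho(v_i)=\lambda_i\rho(v_j)$, so $(\lambda_i)$ is a multiple of the nonzero vector $(\rho(v_i))$. ∎

So $L$ accounts for all translations between seeds, and by Lemma 1 it has finitely many orbits. This proves Theorem A(1).

Let $t\in L$. In any numbering of $\tau_t\Sigma_0$, one of the vectors $e_1+t\delta$, $e_2-t\delta$ has a label $i$ with $c_i=1$. By (1),

$$L\subseteq\mathcal O.\tag{3}$$

**Lemma 6.** *Suppose $b_{ij}=2$ in a seed of $X$. Then $v_i+v_j=\lambda\delta$ for some $\lambda$, we have $\rho(v_i)>0>\rho(v_j)$, and $\rho$ vanishes on the other vectors. Moreover $\lambda^2\in L$.*

*Proof.* We have $(v_i,v_j)=\pm2$, so $v_j=\pm v_i+\lambda\delta$ and $2=\omega(v_i,v_j)=\lambda\rho(v_i)$. With the upper sign, $v_i$ and $v_j$ would be both positive or both negative, contrary to $(*)$. So the lower sign holds, and $(*)$ forces $\rho(v_i)>0$.

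By (F2), $\lambda\rho(v_l)=b_{li}+b_{lj}=0$ for $l\neq i,j$, and $\mu_i$ leaves these $v_l$ unchanged. It replaces $\{v_i,v_j\}$ by $\{v_i+\lambda\delta,\ v_j-\lambda\delta\}$. This is the effect of $\tau_{\lambda^2}$. ∎

By (F3), for each $k\in U$, mutations at $1,2,3$ produce a double arrow whose adjacent weights in this subquiver are $2\cos(k\pi/d)$. These mutations preserve volume in $\operatorname{span}(e_1,e_2,e_3)$. The volume of the resulting three vectors is proportional to $|\lambda|\sin(k\pi/d)$. Hence

$$|\lambda|=\lambda_k:=\frac{\sin(\pi/d)}{\sin(k\pi/d)}.\tag{4}$$

Thus $L$ contains $R=\sum_{k\in U}\mathbb Z\lambda_k^2$, and in particular $1\in L$.

For $d=5$ we get $R=\mathbb Z+\mathbb Zg^2=\mathcal O$. For $d=3,4,6$ we get $R=\mathbb Z=\mathcal O$. By (3), $L=R=\mathcal O$ in these cases, which include A2–A4.

## 5. The lattice in rank 3

Now $Q$ is A1, so $\omega=\omega_0$. Put $\varpi=4\sin^2(\pi/d)$, so that $\mathcal O=\mathbb Z[\varpi]$, and put $L'=\varpi^{-1}L$. We shall show that $L'$ contains the periods of an Eisenstein series, and then that these periods generate a large enough group.

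Let $C=s_{e_1}s_{e_2}s_{e_3}$. From $s_{e_1}s_{e_2}v=v-(v,e_2)\delta$ and $h(e_3)=-w/2$ we obtain

$$\overline{Cv}=s_{e_3}\bar v,\qquad \rho(Cv)=\rho(v),\qquad h(Cv)=h(v)+\tfrac\varpi4\rho(v).\tag{5}$$

So $C$ preserves $\omega$, the positivity and the order of phases.

### 5.1. Braid moves

A *triple* is an exceptional basis, taken up to the signs of its vectors. The moves

$$\sigma_1(a,b,c)=(s_ab,a,c),\qquad \sigma_2(a,b,c)=(a,s_bc,b)$$

define the usual braid group action on triples, and they preserve $s_as_bs_c$. Let $\mathcal B$ be the orbit of $\mathbf e=(e_1,e_2,e_3)$.

Put $\beta=\sigma_2\sigma_1$, so that $\beta(a,b,c)=(s_ab,s_ac,a)$. Then $\beta^3$ is central and acts on $\mathcal B$ as $C$. The braid relation gives

$$\sigma_2\beta^{-1}=\beta^{-1}\sigma_1,\qquad \sigma_2\beta=\beta^2\sigma_2^{-1}.\tag{6}$$

**Lemma 7.** *If $\tau_t\mathbf e\in\mathcal B$, then $t\in L$.*

*Proof.* **Mutations are braid moves.** Take a seed of $X$ in good order. If three vectors $\pm v_1,\pm v_2,\pm v_3$ have pairwise non-positive products, then by Perron–Frobenius a strictly positive combination of them lies in $N\subset\ker\rho$. Since $\rho\neq0$, they cannot be all positive or all negative.

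It follows that $v_1$ is positive and $v_3$ is negative. Also $\psi_2-\psi_1<\pi$, since otherwise $-v_1,v_2,v_3$ would be three such negative vectors. Similarly $\psi_3-\psi_2<\pi$, using $v_1,v_2,-v_3$. Hence $b_{12},b_{23}\ge0$, and if $b_{13}<0$ then both are positive and the quiver is cyclic. The mutations therefore act on triples as follows:

- $\mu_2$ acts as $\sigma_2$ or as $\sigma_1^{-1}=\beta^{-1}\sigma_2$;
- if $b_{13}<0$, then $\mu_1,\mu_3$ act as $\sigma_1,\sigma_2^{-1}$;
- if $b_{13}\ge0$, then $\mu_1,\mu_3$ act as $\beta,\beta^{-1}$, and the new seeds again have $b_{13}\ge0$.

In each case the new order is good, because the reflected vectors have their $Z$-values changed by a shear along $Z(v_k)$.

By (F3), the last case occurs for some seed $\Sigma$. Three successive source mutations take $\Sigma$ to $C\Sigma$, so $CX=X$.

**The orbit.** Let $\mathcal S\subseteq\mathcal B$ consist of the triples that come from seeds of $X$ in good order, and let $\mathcal T=\bigcup_j\beta^j\mathcal S$. For $\mathbf v\in\mathcal S$, we claim that $\sigma_2\beta^j\mathbf v\in\mathcal T$ for all $j$.

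If $b_{13}\ge0$, then $\beta^j\mathbf v\in\mathcal S$, and we apply $\mu_2$ to it. If $b_{13}<0$, it suffices to treat $j=0,\pm1$, and these cases follow from the list and (6).

So $\sigma_2\mathcal T\subseteq\mathcal T$. By (6), also $\sigma_2^{-1}\mathcal T\subseteq\mathcal T$. Hence $\mathcal T=\mathcal B$.

**Conclusion.** Since $CX=X$, we have $\beta^j\tau_t\mathbf e\in\mathcal S$ for some $j\in\{0,\pm1\}$. The corresponding seed has a double arrow, so Lemma 6 applies.

If $j=1$, the vector off the double arrow is $\pm\tau_ts_{e_1}e_3$. It has $\rho\ne0$, a contradiction. If $j=-1$, the first vector is $\pm e_3$. Then all phases are at least $\pi$ and no vector has $\rho>0$, again a contradiction.

So $j=0$. The first vector is positive, the second has the opposite value of $\rho$, and the third is negative. Hence the seed is $\tau_t\Sigma_0$. ∎

**Comparison with [FL].** By (5), $h+\mathbb R\rho$ is the axis of the glide reflection $C$. In an acyclic seed, $C$ is the product of the reflections in the source, middle and sink sides of the triangle. Its axis is the line through the feet of the altitudes on the source and sink sides, which is the belt line of [FL, §3.2]. We saw that the source is positive and the sink is negative. So our reference point and exchange graph are those of [FL].

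The translation $\tau_1$ moves the half-strip $\Sigma_0$ along its finite side by the length of that side, which is $s_1$.

### 5.2. Periods

Let $\mathbf a=(a,b)$ be a nonzero element of $(d^{-1}\mathbb Z/\mathbb Z)^2$. Put $\kappa(\mathbf a)=1/(4\sin^2\pi b)$ if $a=0$, and $\kappa(\mathbf a)=0$ otherwise. We use the convention $\cot0=0$. On the upper half-plane define

$$F_{\mathbf a}(z)=\frac{\wp(az+b;\mathbb Zz+\mathbb Z)}{4\pi^2}=\sum_{r\in a+\mathbb Z}\frac1{4\sin^2\pi(rz+b)}-\frac1{12}-\sum_{m\ne0}\frac1{4\sin^2\pi mz}.$$

By homogeneity of $\wp$, we have $F_{\mathbf a}(\gamma z)\,d(\gamma z)=F_{\mathbf a\gamma}(z)\,dz$ for $\gamma\in SL_2(\mathbb Z)$. A primitive of $\operatorname{Re}(F_{\mathbf a}dz)$ is

$$P_{\mathbf a}(z)=\Big(\kappa(\mathbf a)-\frac1{12}\Big)\operatorname{Re}z-\sum_{0\ne r\in a+\mathbb Z}\frac{\operatorname{Re}\cot\pi(rz+b)}{4\pi r}+\sum_{m\ne0}\frac{\operatorname{Re}\cot\pi mz}{4\pi m}.$$

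Thus $D(\mathbf a,\gamma)=P_{\mathbf a}(\gamma z)-P_{\mathbf a\gamma}(z)$ does not depend on $z$, and

$$D(\mathbf a,\gamma\gamma')=D(\mathbf a,\gamma)+D(\mathbf a\gamma,\gamma').$$

For $T=\begin{pmatrix}1&1\\0&1\end{pmatrix}$ and $S=\begin{pmatrix}0&-1\\1&0\end{pmatrix}$ we claim

$$D(\mathbf a,T)=\kappa(\mathbf a)-\tfrac1{12},\qquad D(\mathbf a,S)=-\tfrac14\cot\pi a\,\cot\pi b.\tag{7}$$

Letting $z\to\mathrm i\infty$ along the imaginary axis gives the first formula, and shows that $D(\mathbf a,S)=\lim_{y\to0}P_{\mathbf a}(\mathrm iy)$. Here

$$P_{\mathbf a}(\mathrm iy)=-\sum_{0\ne r\in a+\mathbb Z}\frac{u(ry)}{4\pi r},\qquad u(s)=\frac{\sin2\pi b}{\cosh2\pi s-\cos2\pi b}.$$

This vanishes if $a=0$ or $b=0$. Otherwise, order the terms by $|r|$. Then $\sum1/r=\pi\cot\pi a$, and $u$ is even, bounded and monotone on $[0,\infty)$, with $u(0)=\cot\pi b$. Abel's test allows us to pass to the limit termwise, which proves (7).

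Let $\zeta=e^{2\pi\mathrm i/d}$, and write $x\mapsto x^{(k)}$ for the automorphism of $K$ induced by $\zeta\mapsto\zeta^k$. By (7),

$$D(\mathbf a,\gamma)\in K,\qquad D(k\mathbf a,\gamma)=D(\mathbf a,\gamma)^{(k)}\quad(k\in U).\tag{8}$$

Put $\mathbf a_0=(0,1/d)$, and let $\Gamma(m)$ denote the principal congruence subgroup of level $m$.

**Lemma 8.** *We have $1\in L'$, and $D(\mathbf a_0,\gamma)\in L'$ for all $\gamma\in\Gamma(12d)$.*

*Proof.* For a root $v$, let $\theta(v)$ be the angle from $\bar e_3$ to $\bar v$, oriented so that $\theta(e_1)=\pi/d$. Then $\rho(v)=2\sin\theta(v)/\sin(\pi/d)$.

If $\rho(v)\ne0$, put $x(v)=-2h(v)/(\varpi\rho(v))$. This is a coordinate of the point where the mirror of $v$ meets the axis. By (5), $x(Cv)=x(v)-\frac12$. Also $x(\tau_tv)=x(v)-t/\varpi$. For two such roots, $\omega(v,v')=-8\sin\theta\sin\theta'\,(x(v')-x(v))$. Therefore

$$\langle v,v'\rangle=0\ \Longrightarrow\ x(v')-x(v)=\tfrac14(1+\cot\theta\cot\theta').\tag{9}$$

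For a triple in $\mathcal B$, the linear part of $s_{v_1}s_{v_2}s_{v_3}=C$ gives $\theta_1-\theta_2+\theta_3\equiv0\pmod\pi$. In particular, at most one $\theta_i$ vanishes mod $\pi$.

Define the *state* of the triple as $\mathbf a=(\theta_3,\theta_2)/\pi$ mod $\mathbb Z^2$. Define its *position* as $x(v_3)$ if $a\ne0$, and as $x(v_2)+\frac14$ if $a=0$. The state of $\mathbf e$ is $\mathbf a_0$. Consider two moves.

* The move $\sigma_1$ gives $(\ast,v_1,v_3)$, with state $\mathbf aT^{-1}$. By (9), the position changes by $-\kappa(\mathbf a)$. So $\sigma_1^{-1}$ gives state $\mathbf aT$ and changes the position by $\kappa(\mathbf a)=D(\mathbf a,T)+\frac1{12}$.
* The move $\sigma_1^2\sigma_2$ gives $(\ast,Cv_3,v_2)$, with state $(b,-a)=\mathbf aS$. The position changes by $-\frac14(1+\cot\pi a\cot\pi b)=D(\mathbf a,S)-\frac3{12}$. This follows from (9) if $a,b\ne0$, from the definition if $a=0$, and from $x(Cv_3)=x(v_3)-\frac12$ if $b=0$.

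Write $\gamma\in\Gamma(d)$ as a word in $S$ and $T$, with exponent sums $n_S$ and $n_T$. Apply the corresponding moves to $\mathbf e$, reading from left to right. The state returns to $\mathbf a_0$, so by Lemma 5 the result is some $\tau_t\mathbf e$. By Lemma 7,

$$D(\mathbf a_0,\gamma)+\frac{n_T-3n_S}{12}=-\frac t\varpi\in L'.$$

The word $S^4$ gives $1\in L'$. The map $\gamma\mapsto n_T-3n_S \bmod 12$ is the abelianisation of $SL_2(\mathbb Z)$, which is trivial on $\Gamma(12)$. This gives the second assertion. ∎

### 5.3. Modular units

We use two classical facts. Write $q=e^{2\pi\mathrm iz}$ and $B_2(x)=x^2-x+\frac16$.

* [KL, Ch. 2, §1]. For $0<j<d$, consider the Siegel function
$$g_j=q^{dB_2(j/d)/2}\prod_{m\equiv j}(1-q^m)\prod_{m\equiv-j}(1-q^m),$$
where $m\geq1$ and congruences are mod $d$. Then $g_j^{12d}$ is a modular function for $\Gamma(d^2)$.
* [Sh, Theorem 3.52]. A cusp form for a congruence subgroup with rational Fourier coefficients has bounded denominators. Multiplying by a power of $\Delta$ gives the same for modular functions that are holomorphic on the upper half-plane.

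**Lemma 9.** $\varpi\mathcal O\subseteq L'$.

*Proof.* The number $y_m=\zeta^m+\zeta^{-m}-2$ is an integer polynomial in $\varpi$ of degree $m$, with leading coefficient $\pm1$ and no constant term. So the $y_m$ with $m\ge1$ span $\varpi\mathcal O$ over $\mathbb Z$.

By (3), $L'$ is a finitely generated subgroup of $K$. It therefore suffices to show that $n_m:=f(y_m)\in\mathbb Z$ for every $\mathbb Q$-linear map $f:K\to\mathbb Q$ with $f(L')\subseteq\mathbb Z$.

Write $f(x)=\sum_{k\in U}f_kx^{(k)}$ with $f_k\in\mathbb R$, and put $F=\sum_kf_kF_{k\mathbf a_0}$. We have

$$F_{\mathbf a_0}=\frac1\varpi-\frac1{12}-\sum_{m,r\ge1}my_mq^{mr},$$

and the $F_{k\mathbf a_0}$ have the conjugate expansions. Hence $2\pi\mathrm iF=H'/H$, where

$$H=q^{\nu}\prod_{m\ge1}(1-q^m)^{n_m},\qquad\nu=f\Big(\frac1\varpi-\frac1{12}\Big).$$

The Fourier series of $B_2$ gives $\sum_{j=0}^{d-1}B_2(j/d)\zeta^{\pm j}=2/(d\varpi)$ and $\sum_{j=0}^{d-1}B_2(j/d)=1/(6d)$. It follows that

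$$H=\prod_{j=1}^{d-1}g_j^{\,n_j/2}.$$

So a power of $H$ is a modular function for $\Gamma(d^2)$.

Let $\gamma\in\Gamma(12d^2)$. Then $H(\gamma z)/H(z)=\exp\big(2\pi\mathrm i\int_z^{\gamma z}F\big)$ is a root of unity, so the integral is real. By (8) the integral equals $f(D(\mathbf a_0,\gamma))$, which is an integer by Lemma 8. Therefore $H$ itself is a modular function for $\Gamma(12d^2)$. It has no zeros or poles in the upper half-plane.

Consequently the series $q^{-\nu}H\in1+q\mathbb Q[[q]]$ and its inverse both have bounded denominators. For each prime $p$, their $p$-adic Gauss norms are at least 1, and by Gauss's lemma the product of these norms is 1. Hence $q^{-\nu}H\in\mathbb Z[[q]]$. Comparing coefficients of $q^m$ shows, by induction on $m$, that $n_m\in\mathbb Z$. ∎

**Proof of Theorem A.** By Section 4 and Lemmas 8 and 9, in rank 3 we have

$$L\supseteq\mathbb Z+\mathbb Z\varpi+\varpi^2\mathcal O=\mathcal O.$$

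Together with (3), this gives $L=\mathcal O$. The other rows and part (1) were treated in Section 4, and compatibility is Proposition 4. The statements on quasi-isometry and growth follow from the Schwarz–Milnor lemma. ∎

**Proof of Corollary B.** We saw that $R=L$ for $d\le6$. Conversely, suppose $R=L=\mathcal O$. Since $|U|=\operatorname{rk}\mathcal O$, the numbers $1/\sin^2(k\pi/d)$, $k\in U$, form a $\mathbb Z$-basis of $4\varpi^{-1}\mathcal O$. This group contains 4. The Galois group permutes the basis transitively, so 4 is an integer multiple of the sum of the basis elements. That sum exceeds $d^2/\pi^2$, so $d<2\pi$. ∎

## 6. Extended affine type: proof of Theorem C

Now $Q$ is an E row, so $\dim N=2$ and $K\neq\mathbb Q$.

**The graph and the group.** Call two labelled seeds *equivalent* if they have the same quiver and some isometry of $V$ that is the identity on $N$ sends each $v_i$ to $\pm v_i'$. The positive and negative mutation rules at $k$ differ by $s_{v_k}$ and by the sign of the $k$-th vector. So mutation is well defined on equivalence classes and does not depend on a positivity.

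Let $\overline X$ be the graph of classes reachable from $\Sigma_0$. Every labelled exchange graph maps onto $\overline X$, commuting with all $\mu_k$. This is the covering in the theorem.

Every element of $GL(N)$ extends to an isometry of $V$. Hence $GL(N)$ acts on classes, commuting with mutation. Let $G$ be the subgroup preserving $\overline X$. Only finitely many quivers and Gram matrices occur, so $G$ has finitely many orbits on $\overline X$. Vertex stabilisers come from sign changes and have order at most $2^n$.

**Upper bound for $G$.** An element of $G$ extends to an isometry $e_i\mapsto\pm v_i$, where $(v_i)$ is a reachable seed. This isometry has determinant $\pm1$ on $V$ and on $\bar V$, and it preserves $\Lambda$ by (1). The Gram matrix of the $c_ie_i$ has entries in $K$, so $M=\Lambda\cap N$ is an $\mathcal O$-lattice of rank 2. Thus $G$ lies in the group of automorphisms of $M$ of determinant $\pm1$, which is commensurable with $SL_2(\mathcal O)$.

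**Transvections.** We claim that there is a nonzero alternating form $\Omega$ on $N$ with the following property. If a class in $\overline X$ has $b_{ij}=2$ and $r=v_i\pm v_j\in N$, then $G$ contains

$$T_r:x\mapsto x+\Omega(x,r)r .$$

Choose signs so that $r=v_i+v_j$. Mutate at $i$ and then at $j$, using the positive rule. By (F2), this restores $B$, sends $v_i,v_j$ to $v_i+2r,\ v_j-2r$, and fixes the other vectors. So $G$ contains the map $x\mapsto x+2(x_i-x_j)r$, where $x=\sum x_lv_l\in N$.

In E1–E3, take $\Omega=\omega|_N$. It is nonzero: $N$ contains a vector $r_0\in e_2+\operatorname{span}(e_3,\dots,e_n)$, and $\omega(r_0,\delta)=-2$. Represent the class by a good seed. If $(v_i,v_j)=2$, then by $(*)$ the mutation $\mu_i$ gives a double arrow with product $-2$ and the same $\pm r$. So we may assume $(v_i,v_j)=-2$. Then $\omega(x,r)=2(x_i-x_j)$ by (F2), as required.

In E4 and E5, let $l,m$ be the other two indices. Mutations preserve volume, so $|x_i-x_j|=|\det(x,r,v_l,v_m)|$. Up to a fixed constant, this is the area of $(x,r)$ in $N$ times the area $(4-b_{lm}^2)^{1/2}$ of $(\bar v_l,\bar v_m)$. By (F2), $4b_{lm}^2=\det B$, which is invariant under mutation. So the second area is a nonzero constant. Since $G$ is closed under inverses, the claim follows.

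**Lower bound for $G$.** Mutate at $1,2,3$ only. The volume computation (4) gives double arrows with $r=\pm\lambda_k\delta$ for all $k\in U$. Hence $G$ contains $x\mapsto x+t\,\Omega(x,\delta)\delta$ for all $t\in R=\sum_k\mathbb Z\lambda_k^2$.

The group $R$ has full rank in $K$. Indeed, for every even Dirichlet character $\chi$ mod $d$,

$$\sum_{k=1}^{d-1}\frac{\chi(k)}{\sin^2(k\pi/d)}=\frac{2d^2}{\pi^2}\sum_{m\geq1}\frac{\chi(m)}{m^2}\ne0,$$

so the conjugates of $1/\sin^2(\pi/d)$ form a normal basis of $K$.

The subquiver on $\{2,\dots,n\}$ is mutation-finite, non-crystallographic and of affine type. By Section 2, its class contains a double arrow. The corresponding $r$ lies in $\operatorname{span}(e_2,\dots,e_n)$, so it is not parallel to $\delta$. Then $\delta$ and $T_r\delta$ lie in $M$ and form a basis of $N$.

In this basis, the transvections along $\delta$ found above and their conjugates by $T_r$ include all upper and lower unitriangular matrices with off-diagonal entry in some nonzero ideal of $\mathcal O$. Since $\mathcal O$ has infinitely many units, Vaserstein's theorem [V] says that these matrices generate a subgroup of finite index in $SL_2(\mathcal O)$. So $G$ is commensurable with $SL_2(\mathcal O)$.

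**Growth.** By the Schwarz–Milnor lemma, $\overline X$ is quasi-isometric to $G$. As $G$ contains a non-abelian free group, $\overline X$ has exponential growth. A covering maps balls onto balls, and forgetting labels is at most $n!$-to-one. So the exchange graph has exponential growth.

**Finite fibres in E1–E3.** Use the positivity of Section 3. Since $\omega|_N$ is nondegenerate, a vector $v_i$ is determined by $\bar v_i$ and the functional $\omega(v_i,\cdot)|_N$. There are finitely many choices for $\bar v_i$. In a good seed, $\omega(v_i,x)=\sum_jb_{ij}x_j$. The class of the seed determines $B$, and it determines each coordinate $x_j$ on $N$ up to sign. So each class contains only finitely many seeds of the labelled exchange graph. ∎
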